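# Bargaining over Lemons with Arbitrary Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An uninformed buyer bargains with a seller whose private information determines both her cost and his value. When the buyer can only post prices, severe adverse selection produces long impasses (Deneckere and Liang, 2006). We ask whether this outcome survives when the buyer can offer any short-term mechanism, including one that hides the seller's report from him. With two seller types it does: for every discount factor, all equilibria yield the posted-price payoffs. With three types it does not: even as frictions vanish, mechanisms can multiply the buyer's payoff and the realized gains from trade by an arbitrarily large factor. For any finite number of types, equilibria exist, and delay vanishes in all of them when the gains from trade with the highest type cover the losses on the lemons.

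**Keywords:** *interdependent values, limited commitment, short-term mechanisms, Coase conjecture, delay*

**JEL classification:** C78, D82, D86

## 1 Introduction

Models of bargaining under adverse selection usually assume that an offer is a price. This assumption makes learning simple. Sellers with low costs accept first, so every rejection raises the buyer's estimate of quality. Deneckere and Liang (2006) use this structure to solve the infinite-horizon game in which an uninformed buyer makes all the offers. Their answer depends on whether the buyer's expected value covers the highest cost. If it does, then under regularity conditions delay disappears as offers become frequent. If it does not, trade comes in bursts separated by impasses, and the outcome can be worse than that of a single take-it-or-leave-it offer.

These conclusions could be due to the buyer's inability to commit, or they could be due to the restriction to prices. A buyer who commits only to today's terms can still ration, pay without trading, and garble what he hears. Garbling lets him become *more pessimistic* after a failure to trade. Pessimism is valuable here because it makes waiting credible, and waiting lowers the seller's rents. Whether general mechanisms change the outcome of this game has, to our knowledge, remained open, even with two types.

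This paper answers the question. We let the buyer offer, in each period, any mechanism that takes a private message from the seller and publicly announces an output, an allocation, and a payment. The answer depends on the number of types.

Theorem 1 shows that with two types, mechanisms change nothing. For every discount factor, the buyer has a unique equilibrium payoff, which is his payoff when he can only post prices. Outside a countable set of priors, the seller's payoffs and the discounted probabilities of trade are unique as well. No stationarity is assumed. In particular, the impasse of Deneckere and Liang occurs in every equilibrium.

Theorem 2 treats any finite number of types. Call a type a *lemon* if the buyer would lose money by paying the highest cost for her good. If the gains from trade with the highest type exceed the expected losses on the lemons, then in every equilibrium the cost of delay is of the order of one period's discounting. When all lower types are lemons, this is the Deneckere–Liang condition, and it is necessary up to equality.

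Theorem 3 shows that with three types, the restriction to prices can determine whether the market functions. We give environments, indexed by a small $\gamma>0$, in which every posted-price equilibrium between patient players realizes gains from trade of at most $3\gamma$. With mechanisms, some equilibrium gives the buyer alone at least $1/23$. Prices force the worst type to leave first. A mechanism can instead keep some of the worst type together with the best. This lengthens the impasse at the top and lowers the price enough for the middle type to trade.

**Related Literature:** Bargaining with interdependent values begins with Evans (1989) and Vincent (1989), and Samuelson (1984) solves the problem with commitment. Our benchmark is Deneckere and Liang (2006), who derived the posted-price cutoffs and the limit in Corollary 1 for the game with prices. Gerardi, Hörner, and Maestri (2014) let the informed party make the offers. Gerardi, Maestri, and Monzón (2022) study a divisible good with two types.

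We use the class of mechanisms of Bester and Strausz (2007) and Doval and Skreta (2022). From the latter paper we take the restriction to public strategies and the use of Carathéodory's theorem to bound the number of outputs. The closest result is in Doval and Skreta (2024), who prove that posted prices implement all equilibrium outcomes with two types and *private* values. Their setting corresponds to $v_1=v_2$ below, where the Coase conjecture holds and impasses do not arise. Like them, we match a lower bound obtained from price offers, in the tradition of Fudenberg, Levine, and Tirole (1985) and Gul, Sonnenschein, and Wilson (1986), with an upper bound based on virtual surplus. Our upper bound evaluates each continuation from the viewpoint of buyers with other beliefs, which lets one induction cover both private and interdependent values.

Doval and Skreta (2022) show that mechanisms can beat prices in a two-period sale with private values. Theorem 3 instead concerns the patient limit of an infinite-horizon game. Pęski (2022) studies bargaining in which the acceptance of a mechanism ends the negotiation. Our existence proof combines the recursion of Abreu, Pearce, and Stacchetti (1990) with public randomization, as in Harris, Reny, and Robson (1995).

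**Organization:** Section 2 presents the model. Section 3 solves the case of two types, and Section 4 turns to more types. Section 5 concludes. The proofs are in Appendices A–C.

## 2 Model

**Primitives:** A buyer (he) and a seller (she) bargain over one indivisible good in periods $t=0,1,\dots$, with common discount factor $\delta\in(0,1)$. The seller privately knows her type $i\in\{1,\dots,n\}$. The good costs her $c_i$ and is worth $v_i$ to the buyer, where
$$0\le c_1<\dots<c_n,\qquad g_i:=v_i-c_i>0 .$$
A period's allocation is a pair $(q,x)$, where $q\in\{0,1\}$ indicates trade and $x\in[-K,K]$ is a payment to the seller. We assume $K>\bar v:=\max_i v_i$. The buyer receives $qv_i-x$ and the seller receives $x-qc_i$. Trade ends the game.

**Mechanisms:** A mechanism consists of a finite set of inputs, a finite set of outputs, a probability distribution over outputs for each input, and an allocation for each output. A *posted price* $p$ has one input and one output, with allocation $(1,p)$.

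**Timing:** Each period opens with a public draw from the uniform distribution on $[0,1]$. The buyer then offers a mechanism. The seller either rejects it publicly, in which case the allocation is $(0,0)$, or privately submits an input. Both players observe the output. We call this the *mechanism game*. In the *price game*, the buyer may offer only posted prices.

**Equilibrium:** An equilibrium is a perfect Bayesian equilibrium in which the seller's strategy depends only on her type and the public history.[^1] The buyer's belief $\mu$ is unaffected by his offers and by the public draws. It follows Bayes' rule after every event that has positive probability under the current belief, and is otherwise unrestricted.

[^1]: Doval and Skreta (2022, Appendix B) show that conditioning on past inputs adds no equilibrium outcomes.

A *history* is a public history at the start of a period, before trade. At a history, let $W$ be the buyer's continuation payoff and $U_i$ that of type $i$. Let $X_i=\mathbb E_i[\delta^\tau]$, where $\tau$ is the number of periods until trade. The realized gains from trade are $\sum_i\mu_ig_iX_i$.

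The following environment is our running example.

**Example 1.** There are three types, with costs $(0,1,2)$, values $(\gamma,\tfrac32,3)$, and prior $(10,45,1)/56$, where $0<\gamma\le 1/10$. Types 1 and 2 are both lemons. Efficient trade would yield gains above $0.41$, almost all from type 2.

### 2.1 Existence and two basic tools

**Proposition 1.** *The mechanism game has an equilibrium for every prior.*

The first tool says that the buyer can always clear the market at the highest cost.

**Lemma 1.** *At every history of every equilibrium of either game:*

1. $W\ge\sum_i\mu_iv_i-c_n$.
2. *If $\mu$ is supported on $\{k,\dots,n\}$, then $U_k\le c_n-c_k$.*
3. *If $\mu_1=1$, then $U_i=0$ for all $i$.*

The second tool builds equilibria one period at a time. Fix a belief and a mechanism. A *response* specifies a mixed choice for each type. It also specifies a belief and a vector of continuation payoffs after rejection and after each output without trade. We require that these beliefs follow Bayes' rule where it applies, and that each type's choice be optimal given the continuation payoffs.

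**Lemma 2.** *Suppose that a response to a mechanism at belief $\mu$ gives the buyer $W$, and that its continuation payoffs are equilibrium payoffs at the corresponding beliefs. If some equilibrium at $\mu$ gives the buyer at most $W$, then this mechanism and response begin an equilibrium. In any case, some equilibrium at $\mu$ gives him at least $W$.*

## 3 Two types

We state the result for beliefs supported on two types $\{i,n\}$ in a game with any number of types, because Section 4 uses that version. Write
$$a=g_i,\qquad b=g_n,\qquad d=c_n-c_i,\qquad \ell=\mu_i/\mu_n .$$
Define
$$m_0=\frac ba,\qquad m_{k+1}=\frac{a}{d\delta^k}\,m_k,\qquad \lambda_k=m_1+\dots+m_k,$$
with $\lambda_0=0$. The cutoffs $\lambda_k$ increase to infinity. For $\lambda\in\mathbb R$, let
$$w_k(\lambda)=am_k+(\lambda-\lambda_k)(a-d\delta^k),\qquad w^*(\lambda)=\max_{k\ge0}w_k(\lambda).$$
The lines $w_k$ and $w_{k+1}$ cross at $\lambda_{k+1}$, so $w^*=w_k$ on $[\lambda_k,\lambda_{k+1}]$. Let $k(\ell)$ be the index with $\lambda_k\le\ell<\lambda_{k+1}$.

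**Theorem 1 (Mechanisms do not matter with two types).** *Consider any equilibrium of either game, and any history whose belief is supported on $\{i,n\}$ with $\mu_n>0$. Let $k=k(\ell)$. Then*
$$W=\mu_nw^*(\ell),\qquad U_n=0,\qquad U_i=dX_n .$$
*Moreover, $X_n=\delta^k$, unless $\ell=\lambda_k$ with $k\ge1$, in which case $X_n\in[\delta^k,\delta^{k-1}]$. At such a belief, the mechanism game has an equilibrium in which the buyer posts the prices $c_i+d\delta^k,\,c_i+d\delta^{k-1},\dots,c_n$.*

When $\ell>0$, these values also determine $X_i$. With $n=2$, the theorem therefore describes every equilibrium.

Let $\ell^*=b/(d-a)$ if $a<d$, and $\ell^*=\infty$ otherwise. At odds $\ell^*$, buying from both types at price $c_n$ just breaks even.

**Corollary 1 (The impasse).** *Let $\delta\to1$. If $\ell<\ell^*$, then $k(\ell)$ stays bounded. If $\ell>\ell^*$, then*
$$\delta^{k(\ell)}\to(a/d)^2,\qquad w^*(\ell)\to(\ell-\ell^*)\,a\,(1-a/d).$$

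The proof of Theorem 1 is an induction on the cutoffs, with two steps at each stage.

**Pessimism does not pay:** With prices the odds can only fall, so an induction on the odds is well founded. A mechanism can raise the odds and send play to beliefs where nothing is known yet. To handle this, we ask how a buyer with odds $\lambda$ would value each continuation. Keeping type $n$ waiting saves him rents at rate $\lambda d$ and forgoes surplus at rate $b$. If the current odds are $\ell'$, it also forgoes surplus at rate $a\ell'$ on the low types who wait with her. For $\lambda\le\lambda_{k+1}$, a period spent at odds above $\lambda_k$ is worth no more than the average period along the posted-price path. This bounds the value of every unknown continuation without solving for it.

**Prices attain the bound:** At lower odds, the upper and lower bounds coincide and pin down the seller's continuation payoff. A suitable price therefore has only one possible posterior. Offering it guarantees the buyer the upper bound at the next range of odds.

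## 4 More than two types

### 4.1 When delay vanishes

**Theorem 2 (Coase conjecture).** *Suppose the prior satisfies*
$$\mu_n(v_n-c_n)>\sum_{i<n}\mu_i\,(c_n-v_i)^+ . \tag{1}$$
*Then there is a constant $C$, independent of $\delta$, such that every equilibrium of the mechanism game satisfies*
$$1-X_i\le C(1-\delta)\ \text{ for all } i,\qquad 0\le W-\Big(\sum_i\mu_iv_i-c_n\Big)\le C(1-\delta).$$
*If instead $\sum_i\mu_iv_i<c_n$, then $X_n$ is bounded away from one, uniformly over $\delta$ and over equilibria.*

If $v_i\le c_n$ for all $i<n$, condition (1) reads $\sum_i\mu_iv_i>c_n$. The theorem then locates the boundary between vanishing and lasting delay exactly, and the boundary is the same as with prices.

The proof uses only the seller's incentives and Lemma 1. Delay is costly, so a buyer who can always clear the market tolerates it only if he is screening. While the highest type waits, the surplus left on the table must therefore fall on average, and the weight of the lemons cannot rise on average. Under (1), this can go on for only a bounded discounted number of periods.

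### 4.2 Example 1 revisited

**Theorem 3 (Mechanisms matter with three types).** *In Example 1, for all $\delta$ close enough to one:*

1. *Every equilibrium of the price game realizes gains from trade of at most $3\gamma$.*
2. *Some equilibrium of the mechanism game gives the buyer at least $1/23$.*

Since the seller's payoff is nonnegative, mechanisms can multiply both the buyer's payoff and the gains from trade by an arbitrarily large factor.

**Why prices fail:** Type 1 has left by the time type 2 starts to accept. The impasse between types 2 and 3 then has discount factor $1/4$, so type 2 must be paid about $5/4$. Type 1 can wait for the same price, and paying it to both types loses money. The buyer breaks even only if this stage is postponed almost indefinitely.

**What the mechanism does:** The buyer sends type 3 at random to one of two pools. In one she is mixed with type 2, and in the other with type 1. Type 1 is the worse lemon, so the second pool supports a much longer impasse. Type 3's discounted probability of trade falls from $0.25$ to $0.18$. About 97 percent of the other sellers then trade at once, at a price low enough to leave a profit. Within each pool the buyer rations his offers, so that a seller who enters the wrong pool cannot escape the delay.

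## 5 Conclusions and Further Directions

With two types, the outcome of bargaining over lemons reflects limited commitment alone. With three, it also reflects the order in which prices force the types to leave. A buyer who can choose which types remain together can choose how long an impasse lasts.

We leave two questions open. First, we do not characterize the equilibrium payoffs with three or more types, and Theorem 3 gives only a lower bound on the best one. Second, if some type $i<n$ has $v_i>c_n$, there may be priors that satisfy $\sum_i\mu_iv_i>c_n$ but violate (1). We do not know whether mechanisms can sustain delay at those priors.

## Appendix A Collected notation and preliminary results

Fix a history $h$ of an equilibrium of either game. The seller can always reject and the buyer can always post the price $0$, so $U_i\ge0$ and $W\ge0$. Each type can copy any other type's strategy, and payments cancel in the sum of payoffs. Hence
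$$U_i\ge U_j+(c_j-c_i)X_j,\qquad W=\sum_i\mu_i(g_iX_i-U_i). \tag{A.1}$$
It follows that $X_i$ and $U_i$ are nonincreasing in $i$, and that $U_i+c_i$ is nondecreasing in $i$.

When $\mu_n>0$, write $\ell_i=\mu_i/\mu_n$. On the event $\{\tau\ge t\}$, let $h_t$ be the history $t$ periods after $h$. Along histories that type $n$ can reach, Bayes' rule multiplies $\ell_i$ by the likelihood ratio of type $i$ against type $n$. Hence, for every $f\ge0$,
$$\mathbb E_n\big[\mathbf 1_{\tau\ge t}\,\ell_i(h_t)f(h_t)\big]\le \ell_i(h)\,\mathbb E_i\big[\mathbf 1_{\tau\ge t}\,f(h_t)\big]. \tag{A.2}$$

Suprema over histories below range over all priors and all equilibria of the game in question, at the given $\delta$.

**Proof of Lemma 1.** Let $r_k$ be the supremum of $U_k+c_k$ over histories with belief supported on $\{k,\dots,n\}$. At any such history, (A.1) gives
$$U_k+c_k\le\sum_i\mu_i(U_i+c_i)\le\sum_i\mu_iv_i-W. \tag{A.3}$$
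In particular, $r_k\le\bar v$.

We show that $r_k\le c_n$ by downward induction on $k$. Suppose $r_j\le c_n$ for all $j>k$, and let $p_k=\max\{c_n,\ c_k+\delta(r_k-c_k)\}$. Consider a price $p\in(p_k,K]$ posted at such a history. If it were rejected with positive probability, the lowest type $j\ge k$ in the posterior's support would satisfy $p-c_j\le\delta(r_j-c_j)$. This contradicts $p>p_k$, whether $j=k$ or $j>k$. Thus $W\ge\sum_i\mu_iv_i-p_k$, and (A.3) yields $r_k\le p_k$. This forces $r_k\le c_n$ and $p_k=c_n$, which proves parts 1 and 2.

For part 3, let $u$ be the supremum of $U_1$ over histories with $\mu_1=1$. Any price above $c_1+\delta u$ is accepted there, because a rejection with positive probability would leave the belief unchanged. So $g_1-\delta u\le W\le g_1-U_1$. Hence $u=0$, and $0\le U_i\le U_1=0$. ∎

**Proof of Proposition 1.** Let $B=(K+\bar v)/(1-\delta)$. Call a correspondence $\mathcal E$ from beliefs to $[-B,B]^{n+1}$ *regular* if it has nonempty convex values and a closed graph. Let $\mathcal E_M(\mu)$ be the set of vectors $(W,U_1,\dots,U_n)$ generated by responses to the mechanism $M$ whose continuation payoffs lie in $\mathcal E$.

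For regular $\mathcal E$, the set $\mathcal E_M(\mu)$ is nonempty. This follows from Kakutani's theorem, applied jointly to the seller's choices, the posteriors, and the continuation payoffs. For fixed message sets, $\mathcal E_M(\mu)$ has a closed graph in $(M,\mu)$. Define
$$A_{\mathcal E}(\mu)=\bigcup_M\mathcal E_M(\mu),\qquad \pi_{\mathcal E}(\mu)=\sup_M\ \min\{W:(W,U)\in\mathcal E_M(\mu)\}.$$
The function $\pi_{\mathcal E}$ is lower semicontinuous, being a supremum of such functions.

We claim that $A_{\mathcal E}$ has a closed graph. Given a mechanism and a response, form the direct mechanism that plays each reported type's strategy for her, treating her rejections as an additional output. Keep all beliefs and continuation payoffs, including those after an actual rejection. Truthful participation is then optimal.

Let $\psi_i(s)$ be the probability of output $s$ after report $i$, and let $u_j(s)$ be type $j$'s payoff from $s$. The payoffs and incentive constraints depend only on the sums over $s$ of $\psi_i(s)$, of $\psi_i(s)u_j(s)$, and of the contributions to $W$. By Carathéodory's theorem for cones, the same sums arise from at most $n^2+n+1$ outputs, each with its probabilities multiplied by a positive factor. This does not change their posteriors. The union defining $A_{\mathcal E}$ can thus be taken over a compact family of mechanisms, and the claim follows.

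Now set
$$\mathcal B\mathcal E(\mu)=\operatorname{conv}\{(W,U)\in A_{\mathcal E}(\mu):W\ge\pi_{\mathcal E}(\mu)\}.$$
This set is nonempty, since the largest $W$ in $A_{\mathcal E}(\mu)$ is at least $\pi_{\mathcal E}(\mu)$. So $\mathcal B$ preserves regularity. It is also monotone with respect to inclusion.

Starting from the constant correspondence $\mathcal E^0=[-B,B]^{n+1}$, the iterates $\mathcal E^{k+1}=\mathcal B\mathcal E^k$ decrease to a regular limit $\mathcal E^\infty$. By compactness, $\mathcal E^k_M(\mu)$ decreases to $\mathcal E^\infty_M(\mu)$ and $A_{\mathcal E^k}(\mu)$ decreases to $A_{\mathcal E^\infty}(\mu)$. Consequently $\pi_{\mathcal E^k}$ increases to $\pi_{\mathcal E^\infty}$. Convex hulls commute with decreasing intersections of compact sets, so $\mathcal E^\infty=\mathcal B\mathcal E^\infty$.

Define play recursively from a belief $\mu$ and a promised vector in $\mathcal E^\infty(\mu)$. The public draw selects a mechanism and a response with $W\ge\pi_{\mathcal E^\infty}(\mu)$, so that the promise is kept on average. Any other mechanism $M$ is met by a response that minimizes $W$ over $\mathcal E^\infty_M(\mu)$. These choices can be made Borel by the measurable selection and measurable maximum theorems (Aliprantis and Border, 2006, Chapter 18). Payoffs are bounded and discounted, so promised payoffs equal actual payoffs. No one-shot deviation is profitable, and hence this is an equilibrium. ∎

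**Proof of Lemma 2.** Take an equilibrium at $\mu$ in which the buyer gets at most $W$. Fix an initial public draw after which he gets at most $W$. Let the buyer offer the given mechanism, followed by the given response and continuation equilibria. After any other offer, play as in the original equilibrium after the fixed draw. No deviation is profitable.

If no equilibrium gives the buyer at most $W$, then the one provided by Proposition 1 gives him more. ∎

## Appendix B Proof of Theorem 1

Write $L=i$ and $H=n$. Call a history *binary* if its belief is supported on $\{L,H\}$ and $\mu_H>0$. At a binary history, let $w=W/\mu_H$. The relation $am_k=d\delta^km_{k+1}$ gives two identities:
$$w_{k+1}(\lambda)=\delta w_k(\lambda)+(1-\delta)a(\lambda-\lambda_k), \tag{B.1}$$
$$w_k(\lambda)-a(\lambda-\lambda_k)=d\delta^k(\lambda_{k+1}-\lambda). \tag{B.2}$$

For a binary history $h$ with odds $\ell$, and any $\lambda\in\mathbb R$, define
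$$F(h,\lambda)=(b-\lambda d)X_H+a\lambda-a\ell(1-X_L).$$
This function is affine in $\lambda$, with slope $a-dX_H$. By (A.1), $U_L\ge dX_H$ and
$$w=F(h,\ell)-\ell\,(U_L-dX_H)-U_H . \tag{B.3}$$
Therefore
$$w\le F(h,\lambda)+(\ell-\lambda)(a-U_L)\qquad\text{for }0\le\lambda\le\ell. \tag{B.4}$$

Let primes denote values at the next history $h'$. We have $X_H=\mathbb P_H(\tau=0)+\delta\,\mathbb E_H[\mathbf 1_{\tau\ge1}X_H']$. By (A.2), we also have $\ell(1-X_L)\ge\mathbb E_H[\mathbf 1_{\tau\ge1}\ell'(1-\delta X_L')]$. Together these give
$$F(h,\lambda)\le\mathbb P_H(\tau=0)\,w_0(\lambda)+\mathbb E_H\Big[\mathbf 1_{\tau\ge1}\big\{\delta F(h',\lambda)+(1-\delta)a(\lambda-\ell')\big\}\Big]. \tag{B.5}$$

We prove the following statement by induction on $k$.

> $(\mathrm I_k)$ At every binary history with $\ell<\lambda_k$, we have $w=w^*(\ell)$, $U_H=0$, and $U_L=dX_H$, and $F(h,\cdot)$ is a supporting line of $w^*$ at $\ell$.

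The supporting line at $\ell$ is $w_{k(\ell)}$, except at a cutoff $\lambda_j$ with $j\ge1$, where it is a convex combination of $w_{j-1}$ and $w_j$. Comparing slopes gives the values of $X_H$ stated in the theorem. The statement $(\mathrm I_0)$ is vacuous. Assume $(\mathrm I_k)$.

**Step 1: $F(h,\lambda)\le w^*(\lambda)$ for every binary history $h$ and every $\lambda\le\lambda_{k+1}$.**

Fix such a $\lambda$, and let $\bar F$ be the supremum of $F(\cdot,\lambda)$ over binary histories. It is at most $|b-\lambda d|+a\lambda$. Consider the term in braces in (B.5).

- If $\ell'<\lambda_k$, then $F(h',\cdot)$ is a convex combination of lines $w_j$ with $\lambda_j\le\ell'$. By (B.1), the term is at most $w^*(\lambda)$.
- If $\ell'\ge\lambda_k$, then (B.2) gives $a(\lambda-\ell')\le w_k(\lambda)$. The term is at most $\delta\bar F+(1-\delta)w^*(\lambda)$.

Thus $\bar F\le\max\{w^*(\lambda),\ \delta\bar F+(1-\delta)w^*(\lambda)\}$, which implies $\bar F\le w^*(\lambda)$.

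**Step 2: $w\ge w^*(\ell)$ whenever $\ell\in[\lambda_k,\lambda_{k+1})$.**

For $k=0$, this is part 1 of Lemma 1. Let $k\ge1$. Let $\bar u$ be the supremum of $U_L$ over binary histories with odds in $[\lambda_k,\lambda_{k+1})$, and let $u=\max\{\bar u,d\delta^{k-1}\}$. By Lemma 1, $u\le d$. So there is a $j\in\{0,\dots,k-1\}$ with $d\delta^j\le u<d\delta^{j-1}$.

At one of these histories, let the buyer post $c_L+p$, where $\delta u<p<d\delta^j$. Type $H$ rejects, so rejection leads to a binary history with odds $\ell'\le\ell$.

- If $\ell'>\lambda_j$, then $U_L'\le u$, by $(\mathrm I_k)$ or by the definition of $\bar u$. Type $L$ then strictly prefers to accept, so $\ell'=0$, a contradiction.
- If $\ell'<\lambda_j$, then $U_L'\ge d\delta^{j-1}$ by $(\mathrm I_k)$. Type $L$ then strictly prefers to reject, so $\ell'=\ell$, a contradiction.

Hence $\ell'=\lambda_j$, where the buyer's normalized payoff is $w^*(\lambda_j)=am_j$. Letting $p$ decrease to $\delta u$, we obtain
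$$w\ge(\ell-\lambda_j)(a-\delta u)+\delta am_j . \tag{B.6}$$
On the other hand, (B.4) and Step 1 give $w\le am_j+(\ell-\lambda_j)(a-U_L)$. Combine the two bounds, use $\ell\ge\lambda_k$ and $am_j=d\delta^jm_{j+1}$, and take the supremum over histories. This yields
$$\bar u\le\delta u+(1-\delta)\,d\delta^j\,\frac{m_{j+1}}{\lambda_k-\lambda_j}.$$

If $j<k-1$, then $u=\bar u$ and the fraction is below one. This gives $u<d\delta^j$, a contradiction. So $j=k-1$, the fraction equals one, and $u=d\delta^{k-1}$. By (B.1), the right side of (B.6) is then $w_k(\ell)=w^*(\ell)$.

**Step 3: Closing the induction.**

Let $\ell\in[\lambda_k,\lambda_{k+1})$. Steps 1 and 2, together with (B.3), give
$$w^*(\ell)\le w\le F(h,\ell)\le w^*(\ell).$$
Hence $w=w^*(\ell)$, $U_H=0$, and $\ell(U_L-dX_H)=0$. The line $F(h,\cdot)$ touches $w^*$ at $\ell$ and lies below it near $\ell$, so it is a supporting line. If $\ell=0$, then $X_H=1$, and $U_L=d$ follows from Lemma 1 and (A.1). This proves $(\mathrm I_{k+1})$.

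The only deviations used were posted prices, so the argument applies to both games.

**The posted-price path.** We construct it for $\ell\in[\lambda_k,\lambda_{k+1}]$ by induction on $k$. If $k=0$, the buyer posts $c_n$ and all types accept. A rejection is attributed to type 1, which gives every type zero by Lemma 1.

If $k\ge1$, the buyer posts $c_L+d\delta^k$. Type $H$ rejects, and type $L$ accepts with probability $1-\lambda_{k-1}/\ell$. Any types outside the support best respond. Play continues with the equilibrium already constructed at odds $\lambda_{k-1}$, in which $U_L=d\delta^{k-1}$. Type $L$ is thus indifferent. In both cases the buyer obtains $w_k(\ell)=w^*(\ell)$, so Lemma 2 applies. ∎

**Proof of Corollary 1.** Let $\rho=a/d$. Then
$$m_k=\frac ba\big(\rho\,\delta^{-(k-1)/2}\big)^k .$$
In particular, $\lambda_k\ge(b/a)\sum_{j=1}^k\rho^j$. The right side does not depend on $\delta$ and tends to $\ell^*$, which proves the first claim.

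Now suppose $\rho<1$, and let $k$ vary with $\delta$ so that $\delta^k\to x\in(0,1)$. If $x>\rho^2$, the terms $m_1,\dots,m_k$ are eventually dominated by a fixed convergent geometric series. Therefore
$$\lambda_k\to\ell^*\quad\text{and}\quad m_k\to0\qquad\text{when }\rho^2<x<1. \tag{B.7}$$
If $x<\rho^2$, then $m_k\to\infty$. It follows that $\delta^{k(\ell)}\to\rho^2$ for every $\ell>\ell^*$.

Finally, for $k$ as in (B.7), we have $w^*(\lambda_k)=am_k\to0$. The slope of $w^*$ on $[\lambda_k,\ell]$ lies between $a-d\delta^k$ and $a-d\delta^{k(\ell)}$. Letting $x$ decrease to $\rho^2$ gives $w^*(\ell)\to(\ell-\ell^*)(a-d\rho^2)$, as claimed. ∎

## Appendix C Proofs of Section 4

### C.1 Proof of Theorem 2

Define the discounted number of periods of delay,
$$D_i=\frac{1-X_i}{1-\delta}=\mathbb E_i\sum_{t\ge1}\delta^{t-1}\mathbf 1_{\tau\ge t}.$$
Note that $D_i\le D_n$. At a history with $\mu_n>0$, define
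$$G=\sum_i\ell_ig_i,\qquad Q=\sum_i\ell_i(c_n-v_i)^+ .$$
By (A.1), $U_i\ge(c_n-c_i)X_n$, and so
$$W\le\sum_i\mu_i\big(g_iX_i-(c_n-c_i)X_n\big). \tag{C.1}$$
Comparing this with part 1 of Lemma 1 gives
$$\sum_i\ell_ig_iD_i\le D_n\sum_i\ell_i(c_n-c_i)\le D_n\,(G-g_n+Q). \tag{C.2}$$

Let $G_0$ and $Q_0$ be the values at the prior. By (1), $\eta:=(g_n-Q_0)/2$ is positive. Set
$$\Phi=G+(G_0/\eta)\,Q,$$
and let $\Phi_0$ be its value at the prior. Whenever $\Phi\le\Phi_0$, we have $Q\le Q_0+\eta$, and hence $g_n-Q\ge\eta$.

Let $f(z)$ be the supremum of $D_n$ over histories with $\mu_n>0$ and $\Phi\le z$. Set $f(z)=0$ if there are none, as is the case for $z\le0$. Take a history with $\Phi\le z\le\Phi_0$ and $D_n>0$. By (A.2), (C.2), and $D_i\le D_n$,
$$\mathbb E_n\sum_{t\ge1}\delta^{t-1}\mathbf 1_{\tau\ge t}\,\Phi(h_t)\le D_n\,(z-\eta).$$
In particular, $z\ge\eta$. Let $D^-$ be the part of $D_n$ accumulated at histories with $\Phi\le z-\eta/2$. Since $\Phi\ge0$, we have $(D_n-D^-)(z-\eta/2)\le D_n(z-\eta)$. This implies $D^-\ge\eta D_n/(2\Phi_0)$.

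Conditioning on the first such history gives $D^-\le1+f(z-\eta/2)$. Thus
$$f(z)\le\frac{2\Phi_0}{\eta}\big(1+f(z-\eta/2)\big)\qquad\text{for } z\le\Phi_0 .$$
Iterating $\lceil2\Phi_0/\eta\rceil$ times bounds $f(\Phi_0)$ by a constant that does not depend on $\delta$. This bounds every $D_i$ at the prior. The bounds on $W$ follow from Lemma 1 and (C.1).

For the last claim, $W\ge0$ and (C.1) give
$$X_n\le\frac{\sum_i\mu_ig_i}{\sum_i\mu_i(c_n-c_i)},$$
which is below one when $\sum_i\mu_iv_i<c_n$. ∎

### C.2 Proof of Theorem 3

We first construct equilibria in which all types face the same delay, including types to which the buyer assigns probability zero.

**Lemma C.1.** *Let $v_i<c_n$, use the notation of Section 3, and fix $x\in((a/d)^2,1)$. For $\delta$ near one, the mechanism game has an equilibrium at some belief supported on $\{i,n\}$ in which $U_n=0$ and, as $\delta\to1$,*
$$\ell\to\ell^*,\qquad X_i\to x,\qquad X_n\to x,\qquad U_j\to x(c_n-c_j)\ \text{ for every type } j .$$

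*Proof.* We define an equilibrium $\Gamma_k$ at odds $\lambda_k$ recursively. A rejection is always attributed to type 1, so by Lemma 1 it gives every type zero. In $\Gamma_0$, the buyer posts $c_n$ and all types accept.

In $\Gamma_k$ with $k\ge1$, the buyer offers two inputs, *low* and *high*. *Low* leads to trade at price $c_i+d\delta^k$ with probability $m_k/\lambda_k$. Otherwise, and always after *high*, the mechanism produces a single output with no trade and no payment. Play then continues with $\Gamma_{k-1}$. Types $j\le i$ send *low* and types $j>i$ send *high*, so the posterior odds are $\lambda_{k-1}$.

Type $i$ earns $d\delta^k$ from every sequence of inputs. Type $j$'s payoff from such a sequence is therefore $d\delta^k+(c_i-c_j)X$, where $X$ is the resulting discounted probability of trade. Always sending *low* maximizes $X$, and always sending *high* minimizes it at $\delta^k$. The prescribed inputs are thus optimal, and
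$$U_j=\delta^k(c_n-c_j)+(c_i-c_j)^+(X_i-\delta^k)\ge0 .$$

The buyer's normalized payoff is $m_k(a-d\delta^k)+\delta am_{k-1}=am_k=w^*(\lambda_k)$. By Theorem 1 and Lemma 2, $\Gamma_k$ is an equilibrium.

Choose $k$ so that $\delta^k\to x$. By (B.7), $\lambda_k\to\ell^*$ and $m_k\to0$. Equation (B.3) reads
$$am_k=(b-\lambda_kd)\delta^k+a\lambda_kX_i .$$
Since $b-\ell^*d=-a\ell^*$, it follows that $X_i\to x$. ∎

In Example 1, the pair $\{1,3\}$ has $(a/d)^2=\gamma^2/4$ and $\ell^*=1/(2-\gamma)$. The pair $\{2,3\}$ has $(a/d)^2=1/4$ and $\ell^*=2$.

**The mechanism game.** Let *pool 1* be the equilibrium of Lemma C.1 for the pair $\{1,3\}$ with $x_1=0.02$. Let *pool 2* be the one for $\{2,3\}$ with $x_2=0.26$. Denote their odds by $\ell^{(1)}$ and $\ell^{(2)}$. The buyer offers the following direct mechanism, in which entering a pool involves no trade and no payment.

- Report 3 leads to pool 1 with probability $1/3$ and to pool 2 with probability $2/3$.
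- Report 1 leads to pool 1 with probability $\phi_1=\ell^{(1)}/30$, and otherwise to trade at price $P_1$.
- Report 2 leads to pool 2 with probability $\phi_2=2\ell^{(2)}/135$, and otherwise to trade at price $P_2$.

Under truthful reporting, the posterior odds in the pools are exactly $\ell^{(1)}$ and $\ell^{(2)}$. A rejection is attributed to type 1. Choose $P_2$ so that type 2 is indifferent between reports 2 and 3. Then choose $P_1$ so that type 1 is indifferent between reports 1 and 2.

As $\delta\to1$, type $j$'s payoff from report $i$ converges to $y_i-Z_ic_j$, where $y_i$ does not depend on $j$ and
$$Z_1=1-\frac{0.98}{30(2-\gamma)}>0.982,\qquad Z_2=1-\frac{4(0.74)}{135}\in(0.978,0.979),\qquad Z_3=0.18 .$$
We have $y_3=2Z_3$. The two indifference conditions give $y_1=y_2=Z_2+Z_3$. In particular, both prices converge to numbers in $(1,2)$ and are feasible.

Since $Z_1>Z_2>Z_3$, the other four incentive constraints hold strictly in the limit. Types 1 and 2 obtain limit payoffs $Z_2+Z_3$ and $Z_3$, and type 3 obtains exactly zero. Truthful participation is therefore optimal for $\delta$ near one.

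By (A.1), the buyer's payoff satisfies
$$56\,W\to10(\gamma Z_1-Z_2-Z_3)+45\big(\tfrac12Z_2-Z_3\big)+Z_3\ \ge\ 12.5\,Z_2-54\,Z_3>2.5 .$$
Since $2.5/56>1/23$, Lemma 2 proves part 2.

**The price game.** Let $w^*$ and $k=k(45)$ refer to the pair $\{2,3\}$. By Corollary 1, $\delta^k\to1/4$ and $w^*(45)\to43/4$.

Fix an equilibrium and follow the path on which every offer is rejected. Let $T\le\infty$ be the first period whose price $p$ is accepted with positive probability by type 2 or type 3. Let $\kappa=\mathbb E[\delta^T]$. Until $T$, the odds of type 2 against type 3 remain $45$. Also, $X_2,X_3\le\kappa$.

Because $U_j+c_j$ is nondecreasing in $j$, whenever one type is willing to accept a price, every lower type strictly prefers to accept it. In particular, type 1 accepts at $T$. Let $\Pi$ be the buyer's payoff from types 2 and 3 as of period $T$, giving them weights $45$ and $1$. There are two cases.

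*Type 3 accepts with positive probability.* Then $p\ge2$ and type 2 accepts. Hence $\Pi\le45(\tfrac32-2)+1<0$.

*Type 3 rejects.* Rejection then leads to a binary history with odds $\ell'\le45$. Since type 2 is willing to accept, Theorem 1 gives $p\ge1+\delta X_3'\ge1+\delta^{k+1}$. The number $\tfrac12-X_3'$ is the slope of a supporting line of $w^*$ at $\ell'$. Therefore
$$\Pi\le(45-\ell')\big(\tfrac12-\delta X_3'\big)+\delta w^*(\ell')\le\delta w^*(45)+23(1-\delta).$$

In both cases, $p\ge1+\delta^{k+1}$ and $\Pi\le w^*(45)+23(1-\delta)$. Type 1 can wait until $T$ and accept, so $U_1\ge\kappa(1+\delta^{k+1})$. It follows that
$$0\le56\,W\le10\gamma-\kappa\big[10(1+\delta^{k+1})-w^*(45)-23(1-\delta)\big].$$
The bracket does not depend on the equilibrium and converges to $7/4$. So $\kappa\le6\gamma$ for $\delta$ near one. The realized gains from trade are then at most
$$\frac{10\gamma+23.5\,\kappa}{56}\le\frac{151\,\gamma}{56}<3\gamma ,$$
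which proves part 1. ∎
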